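# Facets of Mixed-Integer Bipartite Covers beyond Trees

Claude

*Autonomous unpublished manuscript*

> A mixed-integer cover of a bipartite graph assigns a number to each node, an integer to some prescribed nodes, so that the two numbers on every edge add up to at least a given demand. When all demands are multiples of $1/2$, inequalities attached to paths describe the convex hull of the covers. Conforti conjectured that the subtrees of the graph provide a description for arbitrary rational demands. We disprove the conjecture for every denominator $k\geqslant 3$; for $k=3$, eight variables suffice. We then derive facets from edge colorings and show that no proper minor-closed class of graphs can replace the trees. Already for $k=3$, every rational cone in standard form occurs as a normal cone of such a hull, so that facets can have arbitrary positive integer coefficients. Finally, trees remain insufficient when they may use a node any number of times.

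**Keywords:** mixed-integer programming, bipartite vertex cover, facet-defining inequality, edge coloring, treewidth.

**MSC Classification:** 90C11, 90C57, 52B12, 05C15.

## 1. Introduction

Let $G=(V,E)$ be a bipartite graph, $I$ a subset of $V$, and $b$ a vector in $\frac1k\mathbb Z^E$. We study the convex hull $P(G)$ of the set

$$
S(G)=\{x\in\mathbb R^V : x_u+x_w\geqslant b_{uw}\text{ for } uw\in E,\quad x_i\in\mathbb Z\text{ for } i\in I\}.
$$

After a change of sign on one side of $G$, the constraints bound differences of variables. Sets of this kind generalize the mixing set of Günlük and Pochet (2001) and several relaxations used in production planning.

Conforti, Di Summa, Eisenbrand and Wolsey (2009) give an extended formulation for such sets, and Zambelli (2026) optimizes over them in strongly polynomial time. Less is known about the facets in the original variables. For $k=2$, Conforti, Gerards and Zambelli (2007) describe the hull by means of inequalities attached to paths. Conforti, Wolsey and Zambelli (2010) project the extended formulation in general, and obtain complete descriptions for two special families. The following conjecture would extend the result for $k=2$ to all denominators.

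**Conjecture (Conforti, 2008).** *$P(G)$ is the intersection of the polyhedra $P(T)$, where $T$ ranges over the subtrees of $G$ having no inner node in $I$.*

The wording is quoted from memory of Conforti's Oberwolfach abstract, but nothing below depends on its details. We allow all proper subgraphs in place of the subtrees, and we also cover the variant with nonnegative variables. To our knowledge, the conjecture was open for every $k\geqslant3$.

We show that it is false for every $k\geqslant 3$. Section 3 gives a counterexample with four continuous and four integer variables. Sections 4 and 5 associate an instance with each edge-colored bipartite graph and, under one condition on the coloring, determine all facets through a particular point of its hull. Three consequences follow.

- Every graph is a minor of an instance with a facet that depends on all the edges (Section 6).
- For $k=3$, the facets through a point can reproduce the extreme rays of any rational cone in standard form (Section 7).
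- Graphs of small treewidth do not yield the missing facets even when several of their nodes may stand for the same variable (Section 8).

Two questions remain. We do not determine how well the subtree relaxation approximates $P(G)$. We also leave open whether part 2 of Theorem 5, which handles all trees simultaneously, extends to all graphs of a given treewidth.

## 2. Background: Covers and their Polyhedra

Graphs are finite and simple unless stated otherwise. The letter $G$ also denotes the whole *instance* $(G,I,b)$, and $U$, $W$ are the two sides of the graph. Nodes in $I$ are *integer*, the other nodes are *continuous*, and the points of $S(G)$ are *covers*. When convenient we write a point as $(x,z)$, where $z$ collects the coordinates of the integer nodes.

The convex hull of the mixed-integer points of a rational polyhedron is a polyhedron (Meyer, 1974), so $P(G)$ is one. Adding a nonnegative integer vector to a cover gives a cover. Hence $P(G)+\mathbb R^V_+=P(G)$, and $P(G)$ has full dimension. For a subgraph $F$ of $G$, the polyhedron $P(F)\subseteq \mathbb R^V$ is defined by keeping all variables but only the constraints of the edges of $F$.

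We abbreviate "facet-defining inequality" as FDI. We use two standard facts about a full-dimensional polyhedron $P$ (see Schrijver, 1986). First, every finite linear description of $P$ contains a positive multiple of each FDI. Second, for $p\in P$, consider the *normal cone*

$$N(p)=\{a : a\cdot x\geqslant a\cdot p\text{ for all }x\in P\}.$$

Then $a\cdot x\geqslant a\cdot p$ is an FDI if and only if $a$ spans an extreme ray of $N(p)$.

An inequality is *essential* if it is valid for $P(G)$ but, for every edge $e$, not valid for $P(G-e)$.

**Lemma 1.** *If $P(G)$ has an essential FDI, then $P(G)\neq\bigcap_{e\in E}P(G-e)$. If moreover $G$ has a cycle, then $G$ is a counterexample to the conjecture.*

*Proof.* Suppose equality holds. Finite descriptions of the polyhedra $P(G-e)$ then together describe $P(G)$. One of them contains a positive multiple of the essential FDI, a contradiction. If $G$ has a cycle, each subtree $T$ misses some edge $e$, and then $P(T)\supseteq P(G-e)$. ∎

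The lemma transfers to the variant in which $x\geqslant0$ is required. Take $|V|$ affinely independent covers on the facet and, for each edge $e$, a cover of $G-e$ violating the FDI. Add a large integer $M$ to all their coordinates, and add $2M$ to all demands. The points and the demands become nonnegative, so the translated inequality is an essential FDI in that variant too.

For $\theta\in[0,1)$, consider the two roundings $\alpha\mapsto\lfloor\alpha+\theta\rfloor$ and $\alpha\mapsto\lceil\alpha-\theta\rceil$. Both are nondecreasing, fix the integers and commute with integer translations. Both have mean $\alpha$ when $\theta$ is uniform. Moreover, for any integer $m$,

$$
\alpha+\beta\geqslant m\quad\Longrightarrow\quad\lfloor\alpha+\theta\rfloor+\lceil\beta-\theta\rceil\geqslant m. \tag{1}
$$

To *round* a vector whose entries belong to nodes, we apply the first map on $U$ and the second map on $W$, with a common $\theta$. A vector is a convex combination of its finitely many roundings. This device is classical; see Bertsimas, Teo and Vohra (1999).

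**Lemma 2.** *$P(G)$ is the convex hull of the covers in $\frac1k\mathbb Z^V$.*

*Proof.* Given a cover $x$, round $kx$ and divide by $k$. The integer coordinates do not change, and (1) preserves the edge constraints. ∎

## 3. A Counterexample with Eight Variables

Take a cycle on the continuous nodes $1,2,3,4$ and attach an integer leaf to each node. The constraints are

$$
x_1+x_2\geqslant\tfrac13,\qquad x_2+x_3\geqslant1,\qquad x_3+x_4\geqslant\tfrac13,\qquad x_4+x_1\geqslant0,
$$

$$
x_j+z_j\geqslant0,\quad z_j\in\mathbb Z\qquad(j=1,2,3,4).
$$

**Theorem 1.** *For this instance, the inequality*

$$
3(x_1+x_2+x_3+x_4)+z_1+z_2+z_3+z_4\geqslant3 \tag{2}
$$

*is an essential FDI. In particular, the conjecture is false.*

*Proof.* Write $X_j=3x_j$.

Validity. By Lemma 2 we may assume that each $X_j$ is an integer. Then

$$
X_j+z_j\;\geqslant\; X_j-\left\lfloor \frac{X_j}3\right\rfloor\;=\;r_j+s_j,
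\qquad\text{where } r_j=\left\lceil \frac{X_j}3\right\rceil,\quad s_j=\left\lceil\frac{X_j-1}3\right\rceil .
$$

The four edges of the cycle give, in turn, $r_1+r_2\geqslant1$, $s_2+s_3\geqslant1$, $r_3+r_4\geqslant1$ and $s_4+s_1\geqslant0$. Adding them yields (2).

Dimension. The following eight covers satisfy (2) with equality. Suppose that they all satisfy an equation $\sum_j\alpha_jX_j+\sum_j\gamma_jz_j=\beta$. The last column shows what results from comparing each cover with an earlier one.

| cover | $X$ | $z$ | compared with | consequence |
|---|---|---|---|---|
| 1 | $(0,1,2,0)$ | $(0,0,0,0)$ | | |
| 2 | $(0,2,1,0)$ | $(0,0,0,0)$ | 1 | $\alpha_2=\alpha_3$ |
| 3 | $(0,1,3,0)$ | $(0,0,-1,0)$ | 1 | $\gamma_3=\alpha_3$ |
| 4 | $(0,3,1,0)$ | $(0,-1,0,0)$ | 2 | $\gamma_2=\alpha_2$ |
| 5 | $(1,0,3,0)$ | $(0,0,-1,0)$ | 3 | $\alpha_1=\alpha_2$ |
| 6 | $(0,3,0,1)$ | $(0,-1,0,0)$ | 4 | $\alpha_4=\alpha_3$ |
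| 7 | $(1,0,3,-1)$ | $(0,0,-1,1)$ | 5 | $\gamma_4=\alpha_4$ |
| 8 | $(-1,3,0,1)$ | $(1,-1,0,0)$ | 6 | $\gamma_1=\alpha_1$ |

All eight coefficients are equal. So the covers lie on a unique hyperplane, and (2) is an FDI.

Essentiality. Deleting the edge at a leaf makes the corresponding $z_j$ unbounded below, so (2) fails. For the edges of the cycle, the next table gives covers of $G-e$ at which the left-hand side of (2) equals $2$.

| $e$ | $X$ | $z$ |
|---|---|---|
| $12$ | $(0,0,3,0)$ | $(0,0,-1,0)$ |
| $23$ | $(0,1,1,0)$ | $(0,0,0,0)$ |
| $34$ | $(0,3,0,0)$ | $(0,-1,0,0)$ |
| $41$ | $(1,0,3,-2)$ | $(0,0,-1,1)$ |

Lemma 1 now applies. ∎

## 4. General Conditions for Membership in the Hull

From now on $k\geqslant2$ and $L=\{0,1,\dots,k-1\}$. An instance is *reduced* if it has the following three properties.

- No two integer nodes are adjacent.
- Every edge between continuous nodes has demand $0$.
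- Every edge between an integer node $i$ and a continuous node $v$ has a *level* $t\in L$, meaning that $b_{iv}=-t/k$ if $v\in U$, and $b_{iv}=-(k-1-t)/k$ if $v\in W$.

For each continuous node $v$ and each $t\in L$, introduce a variable $\mu_v^t$. We consider three conditions on $(\mu,z)$.

**Condition L1:** $\mu_u^t+\mu_w^t\geqslant0$ for every edge $uw$ between continuous nodes and every $t\in L$.

**Condition L2:** $\mu_v^t+z_i\geqslant0$ for every edge $iv$ of level $t$.

**Condition L3:** For continuous nodes $u\in U$ and $w\in W$,

$$
\mu_u^0\leqslant\dots\leqslant\mu_u^{k-1}\leqslant\mu_u^0+1,
\qquad
\mu_w^0\geqslant\dots\geqslant\mu_w^{k-1}\geqslant\mu_w^0-1 .
$$

The next lemma is a special case of the extended formulation of Conforti, Di Summa, Eisenbrand and Wolsey (2009). We include a proof.

**Lemma 3.** *In a reduced instance, $(x,z)\in P(G)$ if and only if there exists $\mu$ such that $(\mu,z)$ satisfies L1–L3 and $\sum_t\mu_v^t=kx_v$ for each continuous node $v$.*

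*Proof.* For $x_v\in\frac1k\mathbb Z$, put

$$
\mu_v^t=\lfloor x_v+t/k\rfloor\quad\text{if }v\in U,
\qquad
\mu_v^t=\lceil x_v-t/k\rceil\quad\text{if }v\in W.
$$

If $v\in U$ and $x_v=q+r/k$ with $q\in\mathbb Z$ and $r\in L$, this sequence consists of $k-r$ terms $q$ followed by $r$ terms $q+1$. The case $v\in W$ follows by a change of sign. We thus have a bijection from $\frac1k\mathbb Z$ to the integer sequences satisfying L3, and its inverse is the arithmetic mean.

Under this bijection, $x_u+x_w\geqslant0$ is equivalent to the $k$ inequalities L1 of the edge $uw$. One direction is (1) with $\theta=t/k$, and the other follows by summation.

For integer $z_i$, inequality L2 is equivalent to the constraint of the edge $iv$. If $v\in U$, it reads $x_v+t/k\geqslant-z_i$. If $v\in W$, it reads $x_v-t/k>-z_i-1$, that is, $x_v+z_i\geqslant-(k-1-t)/k$.

So the covers in $\frac1k\mathbb Z^V$ correspond exactly to the integer solutions of L1–L3. Rounding preserves L1 and L2 by (1). It preserves L3 because it is monotone and commutes with integer translations. Hence the real solutions of L1–L3 form the convex hull of the integer ones, and Lemma 2 completes the proof. ∎

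## 5. The Facet-Defining Inequalities of an Edge Coloring

Let $H$ be a bipartite graph without isolated nodes. A *coloring* is any map $c:E(H)\to L$; adjacent edges may have the same color. A color is *present* at a node $v$ if some edge at $v$ has it, and *missing* otherwise.

We define a reduced instance $G(H,c)$. Its continuous part is $H$. For each color $t$ missing at a node $v$, it has an integer leaf, with variable $z_{v,t}$, joined to $v$ by an edge of level $t$. We use the abbreviation

$$
y_v=kx_v+\sum_{t\text{ missing at }v}z_{v,t}.
$$

A weighting $f\in\mathbb R_+^{E(H)}$ is *balanced* if, at each node $v$, the edges of color $t$ have the same total weight for all colors $t$ present at $v$. We denote this common total by $a_v$. The balanced weightings form a polyhedral cone $B(H,c)$. To each of them we attach the inequality

$$
\sum_{v\in V(H)}a_vy_v\geqslant0. \tag{3}
$$

It is valid for the hull. Indeed, with $\mu$ as in Lemma 3,

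$$
\sum_va_vy_v=\sum_{e=uw\in E(H)}f_e\big(\mu_u^{c(e)}+\mu_w^{c(e)}\big)+\sum_v\ \sum_{t\text{ missing at }v}a_v\big(\mu_v^t+z_{v,t}\big), \tag{4}
$$

and every term on the right is nonnegative.

Conforti, Gerards and Zambelli (2007) and Conforti, Wolsey and Zambelli (2010) also obtain valid inequalities from multipliers on an extended formulation. The difficulty is to tell which of these inequalities define facets. The following condition allows us to decide it.

**Condition C:** There is no cycle of $H$ in which every second edge has one and the same color.

**Lemma 4.** *Under Condition C, the system L1–L3 has a solution $(\bar\mu,\bar z)$ at which the tight inequalities are exactly the inequalities L2 and the inequalities L1 with $t=c(uw)$.*

*Proof.* For $t\in L$, form a digraph $D_t$ on $V(H)$. It has an arc from $u\in U$ to $w\in W$ for every edge $uw$, and also the opposite arc if $c(uw)=t$. Let $q_v^t$ be the number of nodes reachable from $v$ in $D_t$, including $v$.

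For an edge $uw$ we have $q_u^t\geqslant q_w^t$, with equality exactly if $u$ is reachable from $w$. Equality thus holds if $c(uw)=t$. Suppose $c(uw)\neq t$. A directed path from $w$ to u would form, with $uw$, a cycle of $H$ in which all edges traversed from $W$ to $U$ have color $t$. Condition C excludes this, so $q_u^t>q_w^t$.

For a small $\delta>0$, put

$$
\bar\mu_u^t=\frac tk+\delta q_u^t\quad(u\in U),\qquad
\bar\mu_w^t=-\frac tk-\delta q_w^t\quad(w\in W),\qquad
\bar z_{v,t}=-\bar\mu_v^t .
$$

The assertions about L1 and L2 are clear. Each inequality of L3 has slack $1/k$ when $\delta=0$, so it remains strict for small $\delta$. ∎

We call the corresponding point $\bar p=(\bar x,\bar z)$ of the hull the *base point*. By (4), all inequalities (3) are tight at $\bar p$.

**Theorem 2.** *Let $G=G(H,c)$, where $c$ satisfies Condition C. The map sending $f$ to the coefficient vector of (3) is a linear bijection from $B(H,c)$ onto $N(\bar p)$. Moreover, for a nonzero balanced weighting $f$:*

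1. *Inequality (3) is an FDI if and only if $f$ spans an extreme ray of $B(H,c)$;*
2. *Inequality (3) is essential if and only if $f_e>0$ for all $e\in E(H)$.*

*Proof.* Under Condition C, each color class is a forest. Edge weights on a forest are determined by their totals at the nodes, as one sees by removing leaves one at a time. So the numbers $a_v$ determine $f$, and the map is injective. We have already seen that its image lies in $N(\bar p)$.

Conversely, write a vector of $N(\bar p)$ as $(ka,\gamma)$. By Lemma 3, the linear form

$$\sum_{v,t}a_v\mu_v^t+\sum\gamma_{v,t}z_{v,t}$$

attains its minimum over L1–L3 at $(\bar\mu,\bar z)$. By linear programming duality, it is a nonnegative combination of the left-hand sides of the inequalities tight at that point. Lemma 4 lists these inequalities.

Let $f_e$ be the multiplier of the tight inequality L1 of the edge $e$. The multipliers of L2 must be the numbers $\gamma_{v,t}$. Now compare the coefficients of $\mu_v^t$. If $t$ is present at $v$, then $a_v$ is the total weight of the edges of color $t$ at $v$. If $t$ is missing at $v$, then $a_v=\gamma_{v,t}$. Thus $f$ is balanced and maps to $(ka,\gamma)$. This proves the first assertion, and part 1 follows.

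We turn to part 2. For $e\in E(H)$, the instance $G-e$ is reduced, so Lemma 3 applies to it. If $f_e=0$, then (4) shows that (3) is valid for $P(G-e)$.

Suppose now that $f$ is positive everywhere. Deleting the edge at an integer leaf frees a variable that has a positive coefficient, so (3) fails. Finally, assume that (3) is valid for $P(G-e)$ for some $e\in E(H)$. It is tight at $\bar p$, which lies in $P(G-e)$. The duality argument, applied to $G-e$, then gives a balanced weighting $f'$ with the same totals $a_v$ and with $f'_e=0$. Injectivity gives $f'=f$, a contradiction. ∎

## 6. The Facets Arising from Proper Colorings

A coloring is *proper* if adjacent edges have distinct colors. The constant weighting $1$ is then balanced, and (3) becomes

$$
k\sum_{v\in V(H)}x_v+\sum_{i\in I}z_i\geqslant0. \tag{5}
$$

For a proper coloring, Condition C says that every color class is a uniquely restricted matching in the sense of Golumbic, Hirst and Lewenstein (2001).

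**Theorem 3.** *Let $c$ be a proper coloring of $H$. Inequality (5) is an essential FDI for $G(H,c)$ if and only if $H$ is connected and Condition C holds.*

*Proof.* Sufficiency. A balanced weighting gives equal weights to adjacent edges. As $H$ is connected, $B(H,c)$ is the ray of constant weightings, and Theorem 2 applies.

Necessity. If $H$ is disconnected, then (5) is the sum of the corresponding inequalities for the components. These are valid and pairwise nonproportional, so (5) is not an FDI.

If Condition C fails, some cycle is the union of two matchings $M$ and $M'$ on the same nodes, where all edges of $M$ have the same color $t$. We have

$$\sum_{uw\in M}(\mu_u^t+\mu_w^t)=\sum_{uw\in M'}(\mu_u^t+\mu_w^t).$$

After this substitution in (4), the validity of (5) follows without using any edge of $M$. So (5) is not essential. ∎

For $k=2$, the only graphs that qualify are paths. A third color is enough to admit cycles.

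**Example 1.** Color the edges of a hexagon $0,1,2,0,1,2$ in cyclic order. The coloring is proper and satisfies Condition C. Color $1$ is missing at a node of $U$, so the demand $-1/k$ occurs. Theorem 3 and Lemma 1 give the following result.

**Corollary 1.** *For every $k\geqslant3$, the conjecture fails for an instance whose demands have least common denominator $k$.*

Condition C can always be obtained by subdividing the edges.

**Lemma 5.** *Let $K$ be a graph without isolated nodes, in which each end of each edge carries a color from $\{0,1,2\}$. Let $H$ arise from $K$ by replacing each edge with a path of six edges. Then $H$ is bipartite, and it has a coloring with colors $0,1,2$ such that*

- *the first and last edges of each path have the prescribed colors;*
- *consecutive edges of each path have distinct colors;*
- *Condition C holds.*

*Proof.* The paths have even length, so $H$ is bipartite. With $\{\alpha,\beta,\gamma\}=\{0,1,2\}$, color a path by

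$$(\alpha,\beta,\gamma,\alpha,\beta,\alpha)\qquad\text{or}\qquad(\alpha,\beta,\gamma,\alpha,\beta,\gamma),$$

according to whether its two prescribed colors are equal or not. In both patterns the first and third colors differ, and so do the second and fourth. Every cycle of $H$ contains one of the paths entirely, so Condition C holds. ∎

**Corollary 2.** *Let $k\geqslant3$, and let $\mathcal F$ be a minor-closed class other than the class of all graphs. There is an instance $G$ with demands in $\frac1k\mathbb Z$ such that $P(G)$ is not the intersection of the polyhedra $P(F)$ over the subgraphs $F$ of $G$ that belong to $\mathcal F$.*

*Proof.* Every graph is a minor of a connected graph of maximum degree $3$. Choose such a graph $K\notin\mathcal F$, and prescribe distinct colors at each of its nodes. Lemma 5 gives a proper coloring, and Theorem 3 gives an essential FDI for $G=G(H,c)$. Since $K$ is a minor of $G$, every subgraph of $G$ in $\mathcal F$ misses an edge. Now use Lemma 1. ∎

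## 7. The Facets with Arbitrary Coefficients

If two edges at a node have the same color and a third edge has another color, a balanced weighting performs an addition at that node. Additions suffice to encode any integer linear system, as in the reductions of Itai (1978) and De Loera and Onn (2006).

**Theorem 4.** *Let $A$ be an integer matrix with $n$ columns, and let*

$$\Gamma=\{\xi\in\mathbb R^n:\ \xi\geqslant0,\ A\xi=0\}.$$

*One can construct in polynomial time an instance $G$ with $k=3$, continuous nodes $v_1,\dots,v_n$ and a point $\bar p\in P(G)$ with the following property: the projection onto the coordinates $v_1,\dots,v_n$ maps $N(\bar p)$ bijectively onto $\Gamma$. In particular, the facets of $P(G)$ through $\bar p$ correspond to the extreme rays of $\Gamma$.*

*Proof.* In each row of $A\xi=0$, move the negative terms to the right, and add $\xi_1$ to both sides. Each side is now a nonzero linear form with nonnegative integer coefficients.

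Following the binary expansions of the coefficients, compute each side by doublings and additions. Each step introduces a new variable $p$ through an equation $p=q+r$, where $q$ and $r$ are earlier variables, possibly the same one. The row itself becomes an equation $p=q$. Add also the equations $\xi_j=\xi_j$, so that every variable occurs somewhere.

In this system of polynomial size, every variable equals a nonzero linear form in $\xi$ with nonnegative coefficients. The nonnegative solutions therefore correspond bijectively to the points of $\Gamma$.

Next we build a graph $K$ of maximum degree at most $3$. It has a node for each occurrence of a variable, and the occurrences of one variable are joined in a path. It also has a node for each equation, joined to the two or three occurrences in that equation.

At the node of an equation $p=q+r$, prescribe color $0$ for the edge leading to $p$ and color $1$ for the other two edges. At every other node, prescribe distinct colors. Let $(H,c)$ be given by Lemma 5, and let $G=G(H,c)$.

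A balanced weighting of $H$ is constant on each path of six edges, so we may view it as a weighting of $K$. Balance at the occurrences says that all edges meeting the occurrences of one variable have the same weight. Balance at the remaining nodes says that these weights satisfy the equations. Thus $B(H,c)$ is identified with the cone of nonnegative solutions of the system, hence with $\Gamma$.

Let $v_j$ be an occurrence of $\xi_j$. The coefficient of $x_{v_j}$ in (3) is $3\xi_j$, and Theorem 2 completes the proof. ∎

**Corollary 3.** *For any positive integers $m_1,\dots,m_n$, there is an instance with $k=3$, of size polynomial in their binary length, having an essential FDI in which $n$ of the coefficients are proportional to $m_1,\dots,m_n$. A ratio of $2^N$ between two coefficients occurs with $O(N)$ nodes.*

*Proof.* Apply the construction to the equations $m_{j+1}\xi_j=m_j\xi_{j+1}$, so that $\Gamma$ is the ray spanned by $(m_1,\dots,m_n)$. All variables of the system are positive at this vector. By Theorem 2, the resulting inequality is an essential FDI. For the vector $(1,2^N)$, the construction uses $O(N)$ equations. ∎

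## 8. Searching for the Missing Facets in Unfoldings

One might hope to rescue the conjecture by letting a tree wind around the cycles of $G$. An *unfolding* of $G$ is a graph $F$ together with a homomorphism $\varphi:F\to G$. The graph $F$ inherits its sides, integer nodes and demands from $G$, and we now regard $P(F)$ as a subset of $\mathbb R^{V(F)}$. If $p$ is a cover of $G$, then $p\circ\varphi$ is a cover of $F$. Hence

$$
Q(F,\varphi)=\{p\in\mathbb R^V:\ p\circ\varphi\in P(F)\}
$$

contains $P(G)$. The intersection of finitely many such sets is the set attached to the disjoint union of the unfoldings.

**Theorem 5.** *Let $H$ be connected, let $c$ be a proper coloring satisfying Condition C, and let $G=G(H,c)$.*

1. *If $F$ has smaller treewidth than $H$, then (5) is not valid for $Q(F,\varphi)$. Hence no finite family of such unfoldings describes $P(G)$.*
2. *If $H$ has more edges than nodes, then some point violates (5) and lies in $Q(T,\varphi)$ for all unfoldings in which $T$ is a tree.*

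For instance, part 2 applies to the subdivision of $K_4$ given by Lemma 5. Before the proof, we state a lemma, under the assumptions of the theorem.

**Lemma 6.** *There is $\varepsilon_0>0$, depending only on $G$, with the following property. Let $(F,\varphi)$ be an unfolding and $d\in\mathbb R^{V(H)}$. Suppose that numbers $g_v^t\in[-\varepsilon_0,\varepsilon_0]$ are given for the continuous nodes $v$ of $F$ and $t\in L$, such that*

- *(a) $g_v^t=0$ whenever $t$ is missing at $\varphi(v)$;*
- *(b) $g_u^t+g_w^t=0$ whenever $\varphi$ maps the edge $uw$ to an edge of color $t$;*
- *(c) $\sum_tg_v^t\geqslant k\,d_{\varphi(v)}$ for all $v$.*

*Then $(\bar x-d,\bar z)\in Q(F,\varphi)$.*

*Proof.* Let $\varepsilon_0$ be half the least positive slack of L1–L3 at $(\bar\mu,\bar z)$. The instance $F$ is reduced. On it, put $\mu_v^t=\bar\mu_{\varphi(v)}^t-g_v^t$ and $z=\bar z\circ\varphi$. The inequalities that were tight remain tight, by (a) and (b). The others remain satisfied, because each involves at most two of the variables $\mu_v^t$.

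By Lemma 3 we obtain a point of $P(F)$. By (c), it is componentwise at most $(\bar x-d,\bar z)\circ\varphi$, so the latter point also lies in $P(F)$. ∎

If $d\geqslant0$ and $d\neq0$, the point $(\bar x-d,\bar z)$ violates (5).

A *flow* on a graph is an antisymmetric real function $h$ on the ordered pairs of adjacent nodes. Its *outflow* at $v$ is $\sum_{v'}h(v,v')$. In a properly colored graph, we put $h_v^t=h(v,v')$ if $vv'$ is the edge of color $t$ at $v$, and $h_v^t=0$ if $t$ is missing at $v$.

*Proof of Theorem 5.* 1) We keep the sink of a unit flow away from the nodes being inspected. This way of hiding a defect in a linear system is familiar from Cai, Fürer and Immerman (1992) and Atserias, Bulatov and Dawar (2009).

Let $r$ be the treewidth of $H$. By the theorem of Seymour and Thomas (1993), one can select a component $\kappa(Y)$ of $H-Y$ for every set $Y$ of at most $r$ nodes, in such a way that $Y\subseteq Y'$ implies $\kappa(Y')\subseteq\kappa(Y)$.

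The continuous part of $F$ has a rooted tree-decomposition whose bags have at most $r$ nodes. Fix a node $v_0$ of $H$. For each bag $X$, choose a node $\rho_X$ in $\kappa(\varphi(X))$. We define a unit flow $h_X$ on $H$ from $v_0$ to $\rho_X$ as follows.

At the root, use any path from $v_0$ to $\rho_X$, possibly trivial. If $X'$ is a child of $X$, then both $\rho_X$ and $\rho_{X'}$ lie in $\kappa(\varphi(X\cap X'))$. Obtain $h_{X'}$ from $h_X$ by adding a unit flow from $\rho_X$ to $\rho_{X'}$ along a path in this component. This changes no edge incident with $\varphi(X\cap X')$.

The bags containing a given node $v$ form a subtree. So the number

$$g_v^t=\varepsilon\,(h_X)_{\varphi(v)}^t$$

is the same for all bags $X$ containing $v$. Property (a) is clear. Property (b) holds because the two ends of an edge lie in a common bag. Since $\varphi(v)\neq\rho_X$, the sum $\sum_tg_v^t$ equals $\varepsilon$ if $\varphi(v)=v_0$, and $0$ otherwise. For small $\varepsilon>0$, Lemma 6 applies with $d_{v_0}=\varepsilon/k$ and all other entries of $d$ equal to $0$.

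2) Here $\varepsilon$ must not depend on the tree. Put

$$\eta=\frac{2\big(|E(H)|-|V(H)|\big)}{|V(H)|}>0.$$

The numbers $\deg_H(v)-2-\eta$ add up to $0$. As $H$ is connected, they are the outflows of some flow $h$ on $H$.

Let $\widetilde H$ be the universal covering tree of $H$. It is infinite, and it inherits the degrees and the proper coloring of $H$. Choose a root in $\widetilde H$, send one unit along every edge in the direction away from the root, and subtract the lift of $h$. The resulting flow $\tilde h$ has outflow $\eta+2$ at the root and $\eta$ at every other node. Its values are bounded in absolute value by $1+\max|h|$. Put $\varepsilon=\varepsilon_0/(1+\max|h|)$.

Now let $(T,\varphi)$ be an unfolding in which $T$ is a tree. The continuous part of $T$ is a forest, so its homomorphism to $H$ lifts to a homomorphism $\psi$ to $\widetilde H$. The numbers $g_v^t=\varepsilon\,\tilde h_{\psi(v)}^t$ satisfy the hypotheses of Lemma 6 when all entries of $d$ equal $\varepsilon\eta/k$. This vector $d$ does not depend on $(T,\varphi)$, so $(\bar x-d,\bar z)$ is the required point. ∎

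## References

Atserias, A., Bulatov, A., and Dawar, A. (2009). Affine systems of equations and counting infinitary logic. *Theoretical Computer Science*, 410, 1666–1683.

Bertsimas, D., Teo, C., and Vohra, R. (1999). On dependent randomized rounding algorithms. *Operations Research Letters*, 24, 105–114.

Cai, J.-Y., Fürer, M., and Immerman, N. (1992). An optimal lower bound on the number of variables for graph identification. *Combinatorica*, 12, 389–410.

Conforti, M. (2008). Combinatorial mixed-integer programming. Abstract for the workshop *Combinatorial Optimization*, *Oberwolfach Reports*, 5.

Conforti, M., Di Summa, M., Eisenbrand, F., and Wolsey, L. A. (2009). Network formulations of mixed-integer programs. *Mathematics of Operations Research*, 34, 194–209.

Conforti, M., Gerards, B., and Zambelli, G. (2007). Mixed-integer vertex covers on bipartite graphs. In *Integer Programming and Combinatorial Optimization*, Lecture Notes in Computer Science 4513, 324–336. Springer.

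Conforti, M., Wolsey, L. A., and Zambelli, G. (2010). Projecting an extended formulation for mixed-integer covers on bipartite graphs. *Mathematics of Operations Research*, 35, 603–623.

De Loera, J. A., and Onn, S. (2006). All linear and integer programs are slim 3-way transportation programs. *SIAM Journal on Optimization*, 17, 806–821.

Golumbic, M. C., Hirst, T., and Lewenstein, M. (2001). Uniquely restricted matchings. *Algorithmica*, 31, 139–154.

Günlük, O., and Pochet, Y. (2001). Mixing mixed-integer inequalities. *Mathematical Programming*, 90, 429–457.

Itai, A. (1978). Two-commodity flow. *Journal of the ACM*, 25, 596–611.

Meyer, R. R. (1974). On the existence of optimal solutions to integer and mixed-integer programming problems. *Mathematical Programming*, 7, 223–235.

Schrijver, A. (1986). *Theory of Linear and Integer Programming*. Wiley.

Seymour, P. D., and Thomas, R. (1993). Graph searching and a min-max theorem for tree-width. *Journal of Combinatorial Theory, Series B*, 58, 22–33.

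Zambelli, G. (2026). Mixed-integer dual network problems are solvable in strongly polynomial time. arXiv:2611.14045.
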